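\documentclass[11pt]{article}
\usepackage{fullpage,latexsym,amsmath,amsfonts}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vsig}{\underline{\sigma}}
\newtheorem{result}{Result}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{How many spots can a spin-half particle give at finite coupling?\\ -- constraints whose effective Hamiltonian is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spin-1/2 particle is known to imitate spin $s$ in the limit of a strong constraint. We give a rotationally invariant coupling of finite strength $E$ for which the spin-$s$ Zeeman levels are exact, and the error in the dynamics does not grow with time. It produces $2s+1$ Stern-Gerlach spots in a time $T$ with $ET/\hbar$ of order $s$. We prove that this order is optimal, and that the usual projector constraints need order $s^2$. For large $s$, a collimated beam and a smoothly switched field, our coupling attains the best possible reliability, which we determine. We also obtain a time-independent error bound for an arbitrary finite-dimensional constraint subspace, with optimal dependence on its dimension.
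\end{abstract}

\section{Introduction}

The number of spots in a Stern-Gerlach experiment is normally taken to reveal the spin of the particle. Linden, Popescu and Short \cite{LPS} recently showed that this inference can fail. A spin-half particle held parallel to a second spin, which does not feel the field, responds as a particle of their total spin $s$. It can then be sent at will to any one of $2s+1$ spots.

Their effect holds in the limit of strong coupling. At finite coupling the energy levels bend as a function of the field, so the imitation deteriorates with time and the inner spots are smeared. Their sufficient conditions require the product of coupling strength and measurement time to grow as $s^2$. Can the imitation be made to last for ever? And how many spots can a coupling of given strength produce, if we may choose any environment for the particle?

In this paper we answer both questions. Instead of penalising transitions out of the constrained subspace, we let the environment cancel them by interference. First-order perturbation theory then gives the exact energies. The cost of $2s+1$ spots falls from order $s^2$ to order $s$, and we show that no time-independent coupling can lower this order.

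\section{Setup}

We set $\hbar=1$ and take all Hilbert spaces to be separable. Following \cite{LPS}, $\D(V)$ denotes the width of the spectrum of a Hermitian operator $V$. A spin-half particle with Pauli operators $\vsig_1$ and gyromagnetic ratio $\gamma$ has energy $-\vx\cdot\vsig_1$ in a field $\underline{B}$, where $\vx=\gamma\underline{B}/2$. It also interacts with an environment which does not feel the field. A \emph{coupling of strength $E$} is any time-independent Hamiltonian $H_0$ of the spin and environment with $\|H_0\|\le E$, after subtraction of a constant. The coupling of \cite{LPS} is $E_0\Pi_s$, where $\Pi_s$ projects onto total spin $s$. It has strength $|E_0|/2$.

We model the Stern-Gerlach device by
\be
H=H_0-f(t)\,X\sigma_{1,z},\qquad X=\frac{\gamma}{2}\frac{dB_z}{dz}Z,\qquad \int f(t)\,dt=T,
\ee
where $Z$ is the position of the particle and $f\ge0$ describes its passage through the magnet. The model of \cite{LPS} has \emph{abrupt switching}: $f=1$ on $[0,T]$ and $f=0$ elsewhere. The screen records the momentum $P$ conjugate to $X$. A free spin-half shifts $P$ by $\pm T$. An ideal spin $s$ with gyromagnetic ratio $\gamma/2s$ shifts it by $mT/s$, for $m=-s,\dots,s$. We therefore divide the screen into the bins
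\be
I_m=\{P:\ |P-mT/s|<w\},\qquad w=\frac{T}{2s}.
\ee
An experiment consists of one incoming wavefunction $\phi(x)$, which we call the beam, and a state $\ket{\psi_m}$ of the spin and environment for each $m$. If $p_m$ is the probability that this preparation lands in $I_m$, the \emph{reliability} of the experiment is $R=\min_m p_m$.

We now describe our coupling. Let $n=2s\ge2$. The environment contains $n-1$ further spin-half particles and two spinless systems. The first is a \emph{register} with basis $\ket{1},\dots,\ket{n}$. Put $\ket{u}=n^{-1/2}\sum_i\ket{i}$, and let $\mathcal L$ be the orthogonal complement of $\ket u$. The second is a \emph{stack}, with Hilbert space
\be
\mathcal F(\mathcal L)=\mathbb C\ket{\Omega}\oplus\mathcal L\oplus\mathcal L^{\otimes2}\oplus\cdots,
\ee
where $\ket\Omega$ is the empty stack. Let $A$ push the content of the register onto the stack:
\be
A\ket{v}\ket{v_1,\dots,v_k}=\ket{u}\ket{v,v_1,\dots,v_k}\quad(v\in\mathcal L),\qquad A\ket{u}\ket{v_1,\dots,v_k}=0 .
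\ee
The coupling is
\be
H_\star=E\,G(A+A^\dagger)G,\qquad G=\sum_{i=1}^n \mathrm{SWAP}_{1i}\otimes\ketbra{i}{i}, \label{eq:Hstar}
\ee
where $\mathrm{SWAP}_{1i}$ exchanges spins $1$ and $i$. It commutes with the total spin $\underline J=\frac12\sum_i\vsig_i$, and its only eigenvalues are $0$ and $\pm E$ (Appendix A). By the \emph{multiplet} we mean the span of the zero-energy states $\ket{s,m}\ket{u}\ket{\Omega}$, in which the $n$ spins are parallel.

\section{Effective evolution}

Before treating spins, we ask in general how long a constraint can enforce the projected dynamics $\Pi V\Pi$. For $E_0\Pi+V$, the infidelity is at most $t\,\D(V)^2/|E_0|$ \cite{LPS}. Related bounds appear in \cite{Gong,OneBound}. The sharpest we know is that of Zhao, Ge, You and Wu \cite{Zhao}. They bound the error in the state by $2h/g+h^2t/g$, where $h=\|(I-\Pi)V\Pi\|$ and $g$ is the gap between the two diagonal blocks, and they show that both terms can be attained asymptotically. Bounds valid for all times are known if $\Pi V\Pi$ is replaced by a corrected generator which is nonlinear in $V$ \cite{Eternal,Szabo}. In a Stern-Gerlach device, however, that nonlinearity is what smears the spots. Control sequences can remove the corrections to a chosen finite order \cite{Dizaji}.

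Our first result is that a single static constraint can remove them to all orders, for all sufficiently small $V$ at once.

\begin{result}
Let $\Pi\neq I$ be a projector of finite rank $d$, and let $E>0$.
\begin{enumerate}
\item There are an ancilla, a state $\ket\Omega$ of it, and a joint Hamiltonian $H_0$ of norm $E$ with the following properties. For every normalised $\ket\psi$ in the range of $\Pi$ we have $H_0\ket\psi\ket\Omega=0$, and
\be
\Big\|e^{-i(H_0+V)t}\ket\psi\ket\Omega-\big(e^{-i\Pi V\Pi t}\ket\psi\big)\ket\Omega\Big\|\le\sqrt d\,\frac{\D(V)}{E} \label{eq:general}
\ee
for all times $t$ and all bounded Hamiltonians $V$ of the system.
\item The factor $\sqrt d$ is necessary. Consider any ancilla and any $H_0$ of norm at most $E$ which annihilates these states $\ket\psi\ket\Omega$. If the left side of \eqref{eq:general} is at most $\delta<1$ for all $t$, all such $\ket\psi$ and all $V$ with $\D(V)\le v$, then
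\be
\frac{\delta}{1-\delta}\ge\frac{\sqrt d\,v}{2E}.
\ee
\end{enumerate}
\end{result}
\begin{proof}
See Appendix B.
\end{proof}

In the proof, the ancilla takes up a state in which $H_0$ cancels the part of $V$ that leads out of the subspace. The closest precedent we know is a driven two-level atom in a lossless cavity, whose field cancels the drive \cite{ACC}. Our geometric ancilla states resemble the edge mode of a dimerised chain \cite{SSH} and the states used for error reduction by quantum walks on a half-line \cite{BJY}. As eigenvectors of shift operators they are standard \cite{DP}. A Hamiltonian of the form $A+A^\dagger$ also occurs in spectral gap amplification \cite{SB}.

\section{Effective spin}

For a spin in a magnetic field, the coupling $H_\star$ avoids the factor $\sqrt d$, and it works over the largest possible range of fields.

\begin{result}
Let $\vx$ have any direction and magnitude $x$, and quantise the spins along $\vx$.
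\begin{enumerate}
\item If $x\sqrt{1-m^2/s^2}<E$, the state $\ket{s,m}\ket u\ket\Omega$ continues analytically in $x$ to an eigenvector of $H_\star-\vx\cdot\vsig_1$ whose eigenvalue is exactly $-xm/s$.
\item For every state $\ket\psi$ of the multiplet and all times $t$,
\be
\Big\|e^{-i(H_\star-\vx\cdot\vsig_1)t}\ket\psi-e^{i\vx\cdot\underline J\,t/s}\ket\psi\Big\|\le\frac{2x}{E}. \label{eq:eternal}
\ee
\item For any coupling $H_0$ of strength $E$, an eigenvector of $H_0-x\sigma_{1,z}$ with $\langle\sigma_{1,z}\rangle=m/s$ can exist only if $x\sqrt{1-m^2/s^2}\le E$. If the environment is finite-dimensional, an eigenvalue can be linear on an interval of $x$ only if its slope is $\pm1$.
\end{enumerate}
\end{result}
\begin{proof}
See Appendix C.
\end{proof}

Thus the particle has precisely the Zeeman levels of a spin $s$ with gyromagnetic ratio $\gamma/2s$. Its infidelity with such a spin never exceeds $(2x/E)^2$, whatever the values of $s$ and $t$. Since the slope of a level is $-\langle\sigma_{1,z}\rangle$, Result 2.3 shows that the threshold in Result 2.1 is optimal for every $m$.

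Result 2.3 also shows that exactness requires an infinite environment, but a short stack comes exponentially close. If the stack is cut off at height $L$ and $x<E$, the right side of \eqref{eq:eternal} increases by at most
\be
E|t|\,(x/E)^{L+1}. \label{eq:cut}
\ee

\section{The number of spots}

We can now count the spots, first in the model of \cite{LPS}.

\begin{result}
Suppose that the switching is abrupt.
\begin{enumerate}
\item For $0<\epsilon<1$, the coupling $H_\star$ and a Gaussian beam give $R\ge1-\epsilon$ whenever
\be
ET\ge s\sqrt{32\,\epsilon^{-1}\ln(4/\epsilon)}.
\ee
\item Take any coupling of strength $E$ and any beam. If some measurement on the outgoing spatial state identifies each of $N$ preparations with probability at least $1/2$, then
\be
N\le70\,(1+ET).
\ee
\item There is an absolute constant $c_0>0$ such that, for any coupling $E_0\Pi$ with $\Pi$ a projector, any beam and any preparations, $R\ge3/4$ requires
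\be
1+|E_0|T\ge c_0s^2 .
\ee
\end{enumerate}
\end{result}
\begin{proof}
See Appendix D.
\end{proof}

At fixed error and large $ET$, the greatest number of spots is therefore of order $ET$. Projector constraints, including that of \cite{LPS}, reach only the square root of this. For fixed $\epsilon$, the linear scaling already holds with a register and stack of $O(\log^2s)$ qubits.

A real field rises and falls gradually at the ends of the magnet. Allowing for this, we can also find the optimal constant. Let $\nu(c)$ be the largest eigenvalue of the kernel $\sin(c(x-y))/\pi(x-y)$ on $[-1,1]$. A wavefunction supported on $[-a,a]$ has probability at most $\nu(aw)$ of having momentum in a given interval of length $2w$, with equality for a prolate spheroidal function \cite{SP}. The function $\nu$ is continuous and increasing.

\begin{result}
Fix $E$ and $c>0$, and let $s\to\infty$ with $ET=2cs$. The couplings, preparations, beams and profiles may all depend on $s$. Assume that the incoming beams are collimated, meaning that $P/T\to0$ in probability, and that $f=1$ on an interval of length $T-o(T)$. Then for all couplings of strength $E$,
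\be
\limsup_{s\to\infty}R\le\nu(c).
\ee
The coupling $H_\star$, with a fixed beam and suitable smooth profiles, achieves $R\to\nu(c)$.
\end{result}
\begin{proof}
See Appendix E.
\end{proof}

For instance, $ET=8s$ gives the limiting reliability $\nu(4)\approx0.996$ \cite{SP}. Since $1-\nu(c)\sim4\sqrt{\pi c}\,e^{-2c}$ for large $c$ \cite{Fuchs}, the least value of $ET/s$ that gives limiting error $\epsilon$ is asymptotic to $\ln(1/\epsilon)$ as $\epsilon\to0$.

\section{Discussion}

A spin-half particle can have the exact Zeeman spectrum of any higher spin at finite coupling. The number of spots it can produce has a simple interpretation. The environment can hold the spin's average near zero only where the Zeeman energy is below $E$. This sets an aperture of width $2E$ in $X$, so diffraction gives the central spot a width of order $1/E$ in $P$. The whole pattern has width $2T$. Result 4 says that $H_\star$ reaches this diffraction limit.

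The improvement has a price. The coupling $H_\star$ is engineered, whereas that of \cite{LPS} is an ordinary exchange interaction. Our multiplet also lies in the middle of the spectrum, since the inner levels of a gapped ground multiplet are always pushed down at second order. Finally, Result 2 concerns static classical fields. It does not give all-time bounds for the interacting spin chains proposed in \cite{LPS}.

It would be interesting to know whether the linear scaling can be reached with two-body interactions. The optimal constant for abrupt switching also remains open.

\section*{Appendices}
\appendix

\section{Coupled spins}

The operator $A$ maps the states with register in $\mathcal L$ isometrically onto those with register $\ket u$ and a non-empty stack, and $A^2=0$. Hence
\[
(A+A^\dagger)^2=I-\ketbra uu\otimes\ketbra\Omega\Omega .
\]
Also $G=G^\dagger=G^{-1}$, and $G$ commutes with $\underline J$ and fixes every state of the multiplet. This gives the stated properties of $H_\star$.

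By rotational invariance we may put the field along $z$. From now on we write $\sigma=\sigma_{1,z}$. Then
\[
G\sigma G=\sum_i\sigma_{i,z}\otimes\ketbra ii .
\]
Fix $m$ with $|m|<s$, and set $\lambda=m/s$ and $\eta=\sqrt{1-\lambda^2}$. The state $\ket{s,m}$ is the uniform superposition of the $N_m$ strings $\ket\mu$, $\mu\in\{\pm1\}^n$, whose entries have mean $\lambda$. On the string $\mu$, the operator $G\sigma G$ acts on the register as $\Sigma_\mu=\mathrm{diag}(\mu_1,\dots,\mu_n)$. Since $\bra u\Sigma_\mu\ket u=\lambda$ and $\Sigma_\mu^2=I$, there is a unit vector $\ket{v_\mu}\in\mathcal L$ with
\[
\Sigma_\mu\ket u=\lambda\ket u+\eta\ket{v_\mu},\qquad\Sigma_\mu\ket{v_\mu}=\eta\ket u-\lambda\ket{v_\mu}.
\]
For $k\ge0$ define
\[
\ket{a_k}=\frac{G}{\sqrt{N_m}}\sum_\mu\ket\mu\ket u\ket{v_\mu^{\otimes k}},\qquad
\ket{b_k}=\frac{G}{\sqrt{N_m}}\sum_\mu\ket\mu\ket{v_\mu}\ket{v_\mu^{\otimes k}}.
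\]
These vectors are orthonormal, and $\ket{a_0}=\ket{s,m}\ket u\ket\Omega$. With $\ket{b_{-1}}=0$,
\be
\begin{aligned}
H_\star\ket{a_k}&=E\ket{b_{k-1}},&\qquad\sigma\ket{a_k}&=\lambda\ket{a_k}+\eta\ket{b_k},\\
H_\star\ket{b_k}&=E\ket{a_{k+1}},&\sigma\ket{b_k}&=\eta\ket{a_k}-\lambda\ket{b_k}.
\end{aligned}\label{eq:chain}
\ee
They therefore span an invariant subspace, which we call the chain of $m$. For $m=\pm s$ the chain is the single vector $\ket{a_0}$, with $H_\star\ket{a_0}=0$ and $\sigma\ket{a_0}=\pm\ket{a_0}$. Different chains are orthogonal, because they have different values of $J_z$.

\section{Proof of Result 1}

We use the following observation twice. Suppose that $\ket{\psi_j}$ are orthonormal, that $K$ is Hermitian with $K\ket{\xi_j}=e_j\ket{\xi_j}$, and that the differences $\ket{\psi_j}-\ket{\xi_j}$ are mutually orthogonal with norms at most $r$. If $\sum_j|c_j|^2=1$, replacing $\ket{\psi_j}$ by $\ket{\xi_j}$ changes each sum below by at most $r$ and makes the two terms equal. So
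\be
\Big\|e^{-iKt}\sum_jc_j\ket{\psi_j}-\sum_jc_je^{-ie_jt}\ket{\psi_j}\Big\|\le2r. \label{eq:lemma}
\ee

\paragraph{Part 1.} Let $Q=I-\Pi$. In this appendix, $\mathcal L$ is the space of operators from the range of $\Pi$ to the range of $Q$, with the Hilbert-Schmidt inner product. The ancilla is $\mathcal F(\mathcal L)$. Let $\ket{\psi_j}$ be an orthonormal basis of the range of $\Pi$. Define $A\Pi=0$ and, for $\ket\varphi$ in the range of $Q$ and any stack vector $\omega$,
\[
A\big(\ket\varphi\otimes\omega\big)=\frac1{\sqrt d}\sum_{j=1}^d\ket{\psi_j}\otimes\big(\ketbra{\varphi}{\psi_j}\otimes\omega\big).
\]
This is a partial isometry with $A^2=0$, so $H_0=E(A+A^\dagger)$ has norm $E$. It does not depend on the choice of basis. For $\ket\psi$ in the range of $\Pi$ and $C\in\mathcal L$,
\be
H_0\ket\psi\ket\Omega=0,\qquad H_0\big(\ket\psi\otimes(C\otimes\omega)\big)=\frac{E}{\sqrt d}\,C\ket\psi\otimes\omega. \label{eq:pop}
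\ee

Given $V$, choose the $\ket{\psi_j}$ to be eigenvectors of $\Pi V\Pi$, with eigenvalues $e_j$. We may assume that $r=\sqrt d\,\D(V)/2E<1$, as otherwise \eqref{eq:general} is trivial. Put
\[
C_j=-\frac{\sqrt d}{E}\,QV\ketbra{\psi_j}{\psi_j},\qquad r_j=\|C_j\|,\qquad\ket{\Omega_j}=(1-r_j^2)\sum_{k\ge0}C_j^{\otimes k}.
\]
Here $r_j\le r$, because $QV\Pi$ is unchanged by centring the spectrum of $V$ at zero. By \eqref{eq:pop}, $H_0\ket{\psi_j}\ket{\Omega_j}=-QV\ket{\psi_j}\ket{\Omega_j}$, and hence
\[
(H_0+V)\ket{\psi_j}\ket{\Omega_j}=e_j\ket{\psi_j}\ket{\Omega_j}.
\]
Finally $\|\Omega-\Omega_j\|^2=r_j^4+(1-r_j^2)r_j^2=r_j^2$, so \eqref{eq:lemma} gives \eqref{eq:general}. \hfill$\Box$

\paragraph{Part 2.} Fix $0<h<v/2$ and a unit vector $\ket\varphi$ in the range of $Q$. For a unit vector $\ket\psi$ in the range of $\Pi$, let
\[
V_y=h\big(\ketbra\varphi\psi+\ketbra\psi\varphi\big)+y\,Q_\psi,\qquad Q_\psi=I-\ketbra\psi\psi .
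\]
Then $\Pi V_y\Pi\ket\psi=0$, and $\D(V_y)=\sqrt{y^2+4h^2}\le v$ for all $y$ in an interval. By the mean ergodic theorem, the time average of $e^{-i(H_0+V_y)t}\ket\psi\ket\Omega$ converges to a vector $\ket{\xi_y}$ with $(H_0+V_y)\ket{\xi_y}=0$. By hypothesis, this vector lies within $\delta$ of $\ket\psi\ket\Omega$.

For $y\ne y'$ we have
\[
0=\bra{\xi_y}(V_y-V_{y'})\ket{\xi_{y'}}=(y-y')\bra{\xi_y}Q_\psi\ket{\xi_{y'}}.
\]
The vectors $Q_\psi\ket{\xi_y}$ thus form an uncountable orthogonal family in a separable space, so one of them vanishes. For that $y$ we have $\ket{\xi_y}=\ket\psi\ket{\Omega_\psi}$, where $\|\Omega_\psi-\Omega\|\le\delta$ and $H_0\ket\psi\ket{\Omega_\psi}=-h\ket\varphi\ket{\Omega_\psi}$. Summing over an orthonormal basis,
\[
H_0\sum_{j=1}^d\ket{\psi_j}\big(\ket{\Omega_{\psi_j}}-\ket\Omega\big)=-h\ket\varphi\sum_{j=1}^d\ket{\Omega_{\psi_j}}.
\]
The left side has norm at most $E\sqrt d\,\delta$, and the right side has norm at least $hd(1-\delta)$. Letting $h\to v/2$ completes the proof. \hfill$\Box$

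\section{Proof of Result 2}

In the chain of $m$, put $r=x\eta/E$. By \eqref{eq:chain},
\be
(H_\star-x\sigma+x\lambda)\sum_{k=0}^Lr^k\ket{a_k}=E\sum_{k=0}^L\big(r^k\ket{b_{k-1}}-r^{k+1}\ket{b_k}\big)=-Er^{L+1}\ket{b_L}. \label{eq:tel}
\ee
If $r<1$, letting $L\to\infty$ shows that $(1-r^2)\sum_kr^k\ket{a_k}$ is an eigenvector of $H_\star-x\sigma$ with eigenvalue $-x\lambda$. For $m=\pm s$ this vector is just $\ket{a_0}$. This proves part 1.

The eigenvector is at distance $r\le x/E$ from $\ket{a_0}$, and different chains are orthogonal. So \eqref{eq:lemma} proves part 2 for $x<E$. For $x\ge E$ the bound is trivial.

If $H_\star$ is compressed to stacks of height at most $L$, then \eqref{eq:tel} still holds. The truncated vector is within $r$ of $\ket{a_0}$, and satisfies the eigenvalue equation up to a residual of norm at most $Er^{L+1}$. The residuals for different $m$ are orthogonal, and integrating them over time gives \eqref{eq:cut}.

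For part 3, in an eigenvector of $H_0-x\sigma$ the operators $H_0$ and $x\sigma$ have the same variance. The first variance is at most $E^2$, and the second is $x^2(1-\langle\sigma\rangle^2)$. In finite dimensions, suppose that $e-\lambda x$ is an eigenvalue throughout an interval. Then the polynomial $\det(H_0-e-x(\sigma-\lambda))$ vanishes identically. Its leading coefficient is $\pm\det(\sigma-\lambda)$, so $\lambda=\pm1$. \hfill$\Box$

\section{Proof of Result 3}

Since $X$ is conserved, a preparation $\ket\psi$ gives the outgoing state $\Psi(x)=\phi(x)U(x)\ket\psi$. For abrupt switching, $U(x)=e^{-iT(H_0-x\sigma)}$.

\paragraph{Part 1.} Prepare $\ket{s,m}\ket u\ket\Omega$, and take a real centred Gaussian beam with $\langle X^2\rangle=\Delta^2$, where $\Delta=E\sqrt\epsilon/4$. By \eqref{eq:eternal}, the outgoing state is within $2\Delta/E=\sqrt\epsilon/2$ of the state in which the beam is shifted rigidly by $mT/s$. That state has momentum variance $1/4\Delta^2$, so it misses $I_m$ with probability at most $e^{-2w^2\Delta^2}\le\epsilon/4$. By the triangle inequality, $1-p_m\le\epsilon$. \hfill$\Box$

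\medskip
For a stack of height $L$, the error at position $x$ is at most $4|x|/E+ET\,2^{-L-1}$. This follows from \eqref{eq:cut} for $|x|\le E/2$, and is trivial otherwise. At fixed $\epsilon$ the same argument then works with $ET=O(s)$ and $L=O(\log s)$. The register and stack have dimension at most $n^{L+1}$, which corresponds to $O(\log^2s)$ qubits.

\paragraph{Part 2.} We approximate $U(x)$ to within $1/5$, on the whole real line, by a sum of $M$ bounded scalar functions with constant operator coefficients.

The function $U$ is entire, with $\|U(x)\|\le e^{T|\mathrm{Im}\,x|}$. By Cauchy's estimate on $|x|=8E$, its $k$th Taylor term has norm at most $e^{8ET}2^{-k}$ for $|x|\le4E$. In this region it suffices to keep $M_1=\lceil(8ET+\ln10)/\ln2\rceil$ terms.

For complex $x$ with $|x|>2E$, the spectrum of $H_0-x\sigma$ lies within $E$ of $\pm x$. The circles of radius $2E$ about these points are disjoint, and on them the resolvent has norm at most $1/E$. Hence $U(x)=\sum_\pm e^{\pm ixT}B_\pm(x)$, where
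\[
B_\pm(x)=\frac1{2\pi i}\oint_{|z|=2E}e^{-izT}\,(z\mp x-H_0+x\sigma)^{-1}dz,\qquad\|B_\pm(x)\|\le2e^{2ET}.
\]
Being bounded and analytic for $|x|>2E$, each $B_\pm$ is a power series in $1/x$. Its $k$th term has norm at most $2e^{2ET}2^{-k}$ for $|x|\ge4E$. For real $x$ in this region it suffices to keep $M_2=\lceil(2ET+\ln40)/\ln2\rceil$ terms of each series. In total $M=M_1+2M_2\le17.5\,(1+ET)$.

Let $\Pi_M$ project onto the span of the products of $\phi$ with these $M$ functions. Every outgoing state obeys $\|(I-\Pi_M)\Psi_j\|\le1/5$. If the POVM element $F_j$ identifies $\Psi_j$ with probability at least $1/2$, then
\[
\|F_j^{1/2}\Pi_M\Psi_j\|\ge\frac1{\sqrt2}-\frac15>\frac12 .
\]
So $\mathrm{tr}(\Pi_MF_j\Pi_M)\ge1/4$, where the trace is over spatial states. Summing over $j$ gives $N\le4M$. \hfill$\Box$

\paragraph{Part 3.} We may assume that $s\ge3$ and that $H_0$ has eigenvalues $\pm E$, with $E=|E_0|/2$. Each term in the Dyson expansion of $U(x)$ in powers of $H_0$ is a superposition of functions $e^{ikx}$ with $|k|\le T$. So the device changes $P$ by at most $T$. Reaching $I_s$ therefore requires an incoming momentum above $-w$, and reaching $I_{-s}$ requires one below $w$.

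If $R\ge3/4$, it follows that the beam has weight at most $1/2$ outside $(-w,w)$. Let $m$ be whichever of $0$ and $\frac12$ is allowed. Since $p_m\ge3/4$,
\be
\sqrt{3/4}-\sqrt{1/2}\le\big\|1_{I_m}(P)\,U(X)\,1_{(-w,w)}(P)\big\|\le\frac w\pi\sup_{\rho>0,\ |k|\le T/2}\Big\|\int_{-\rho}^\rho e^{-ikx}U(x)\,dx\Big\|. \label{eq:disp}
\ee
For the second inequality, cut $U$ off at $|x|=\rho$, bound the operator by $2w$ times the supremum of its momentum-space kernel, and take the strong limit $\rho\to\infty$. The momentum transfers involved satisfy $|k|\le3T/2s\le T/2$.

Any two projectors decompose jointly into a direct integral of blocks of dimension one or two \cite{Halmos}. We apply this to $\Pi$ and $(I+\sigma)/2$. In a one-dimensional block, $U(x)$ is a constant phase times $e^{\pm ixT}$, and the integral in \eqref{eq:disp} is at most $4/T$. In a two-dimensional block,
\[
H_0-x\sigma=\begin{pmatrix}-y&a\\a&y\end{pmatrix},\qquad U(x)=\sum_\pm e^{\mp iT\omega(y)}\,\Pi_\pm(y),\qquad\omega=\sqrt{y^2+a^2},
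\]
where $0<a\le E$ and $y$ is a translate of $x$. Each eigenprojector $\Pi_\pm(y)$ has total variation $\pi/2$.

Van der Corput's lemma \cite{Stein} states that, on any interval,
\[
\Big|\int e^{i\Phi}F\Big|\le C\Lambda^{-1/j}\Big(\sup|F|+\int|F'|\Big)
\]
if $|\Phi^{(j)}|\ge\Lambda$ and either $j=2$, or $j=1$ and $\Phi'$ is monotone. The constant $C$ is absolute. We apply it with $\Phi=\mp T\omega-kx$. For $|y|\le a$ we have $|\Phi''|=Ta^2/\omega^3\ge T/3E$. On each of the two remaining half-lines, $\Phi'$ is monotone and $|\Phi'|\ge T/\sqrt2-T/2\ge T/5$. So the integral is $O(\sqrt{E/T}+1/T)$, uniformly over the blocks. As $w=T/2s$, \eqref{eq:disp} gives $s=O(1+\sqrt{ET})$, which is the claim. \hfill$\Box$

\section{Proof of Result 4}

Here $w=c/E$ is fixed, and $U(x)$ is the full propagator of $H_0-f(t)x\sigma$.

\paragraph{Attaining the bound.} Let $\phi$ be the prolate function on $[-E,E]$, for which $|P|<w$ with probability $\nu(c)$. Let $f$ rise monotonically from $0$ to $1$, and later fall back, along ramps of a fixed smooth shape and of duration $\tau=\sqrt{T/E}$. We use the standard adiabatic argument \cite{Kato}, checking that it is uniform in $s$ and $m$. The cases $m=\pm s$ are exact, so take $|m|<s$.

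Fix $|x|<E$. Put $y=f(t)x$, $r=y\eta/E$ and $\tilde K=H_\star-y(\sigma-\lambda)$. Write a vector in the chain as the pair $(\alpha,\beta)$ of its coefficient sequences on the $\ket{a_k}$ and $\ket{b_k}$. If $S$ is the forward shift on sequences, \eqref{eq:chain} reads
\[
\tilde K(\alpha,\beta)=\big(E(S-r)\beta,\ E(S^\dagger-r)\alpha+2y\lambda\beta\big).
\]
The real unit sequence $\alpha_0=\sqrt{1-r^2}\,(1,r,r^2,\dots)$ spans the kernel of $S^\dagger-r$, so $\tilde K$ annihilates $\xi=(\alpha_0,0)$. Let a prime denote $d/dy$. Then $\alpha_0'$ is orthogonal to $\alpha_0$. It therefore lies in the range of $S-r$, which is closed because $|r|<1$. Using $S^\dagger S=I$, we find that $\tilde K\zeta=\xi'$ for $\zeta=(\alpha,\beta)$ with
\[
\beta=E^{-1}(I-rS^\dagger)^{-1}S^\dagger\alpha_0',\qquad\alpha=-\frac{2y\lambda}{E}\,S(I-rS)^{-1}\beta .
\]
Since $|r|\le|x|/E<1$, the norms of $\zeta$ and $\zeta'$ are bounded in terms of $x$ and $E$ alone.

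If $\tilde U(t)$ is the propagator of $\tilde K$, then
\[
\frac d{dt}\Big[\tilde U^\dagger(\xi+i\dot y\,\zeta)\Big]=i\,\tilde U^\dagger\big(\ddot y\,\zeta+\dot y^2\zeta'\big).
\]
The right side integrates to $O(1/\tau)$. At both ends $\xi=\ket{a_0}$ and $\dot y=0$, and at the final time $U(x)=e^{i\lambda xT}\tilde U$. Hence $\max_m\|U(x)\ket{a_0}-e^{i\lambda xT}\ket{a_0}\|\to0$ for each $|x|<E$. By dominated convergence, the outgoing states approach rigid shifts of the beam uniformly in $m$. So $R\to\nu(c)$.

\paragraph{The upper bound.} Let $m$ be whichever of $0$ and $\frac12$ is allowed, and let $\Psi(x)=\phi(x)U(x)\ket{\psi_m}$. Choose $E<E_1<E_2$ and a Lipschitz function $0\le g\le1$ which vanishes for $|x|\le E_1$ and equals $1$ for $|x|\ge E_2$. Then
\[
\sqrt{p_m}\le\sqrt{\nu(E_2w)}+\|1_{I_m}(P)\,g(X)\Psi\| .
\]
It suffices to show that the last term tends to zero, and then to let $E_2\to E$.

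\emph{Step 1: a strong field polarises the spin.} For $|x|\ge E_1$, the operator $K=H_0-x\sigma$ has no spectrum closer than $E_1-E$ to zero. Let $\Pi_\pm$ project onto its positive and negative parts. Split $\sigma=\sigma_d+\sigma_o$ into the corresponding diagonal and off-diagonal blocks. We argue as in the $\sin2\theta$ theorem \cite{DK}. Since $K$ is block diagonal, $x\sigma_o$ is the off-diagonal part of $H_0$, so $\|\sigma_o\|\le E/E_1$. The diagonal part of $\sigma^2=I$ is $\sigma_d^2+\sigma_o^2=I$, whence
\[
\ell^2\le\sigma_d^2\le1,\qquad\ell=\sqrt{1-E^2/E_1^2}.
\]
As $H_0$ is scaled down to zero, the Hermitian operator $(\Pi_--\Pi_+)\sigma_d$ varies continuously in norm, stays invertible, and ends at $\mathrm{sgn}(x)I$. So $\sigma_d$ has spectrum in $[\ell,1]$ on one block and in $[-1,-\ell]$ on the other.

Take a smooth $\chi\ge0$ which equals $1$ near zero and has compact support in $(-\ell,\ell)$. Write $\chi(q)=\int\hat\chi(\theta)e^{i\theta q}d\theta$. Let $T'=T-o(T)$ be the length of the interval on which $f=1$. On the first block, $e^{-iT'K+i\theta\sigma_d}$ is entire in $\theta$, with norm at most $\max_{q\in[\ell,1]}e^{-q\,\mathrm{Im}\,\theta}$. By the Paley-Wiener-Schwartz theorem \cite{Hor}, its matrix elements are superpositions of $e^{i\theta q}$ by distributions supported in $[\ell,1]$. The same holds on the other block with $[-1,-\ell]$. Therefore
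\be
\int\hat\chi(\theta)\,e^{-iT'K+i\theta\sigma_d}\,d\theta=0. \label{eq:PW}
\ee

\emph{Step 2: the off-diagonal part averages out.} We integrate by parts as in \cite{OneBound}. Put
\[
Y_0=\int_0^\infty e^{-tK}\Pi_+\sigma\Pi_-e^{tK}dt,\qquad Y=Y_0-Y_0^\dagger .
\]
Then $[K,Y]=\sigma_o$ and $\|Y\|\le1/(2(E_1-E))$. With $F=T'K-\theta\sigma$ and $F_d=T'K-\theta\sigma_d$, we have
\[
e^{iF}e^{-iF_d}-I=-i\theta\int_0^1e^{i\kappa F}\sigma_oe^{-i\kappa F_d}d\kappa,\qquad
T'\sigma_o=(FY-YF_d)+\theta(\sigma Y-Y\sigma_d).
\]
The first bracket contributes a total derivative in $\kappa$. Hence, for real $\theta$,
\be
\|e^{-iF}-e^{-iF_d}\|\le\frac{|\theta|(1+|\theta|)}{T'(E_1-E)}. \label{eq:avg}
\ee

\emph{Step 3: the momentum distribution.} For large $s$ we have $1_{I_m}(P)\le\chi(P/T)$. With $\phi_g=g\phi$, this gives
\[
\|1_{I_m}(P)g(X)\Psi\|^2\le\int d\theta\,\hat\chi(\theta)\int dx\ \overline{\phi_g(x)}\,\phi_g(x+\theta/T)\,\bra{\psi_m}U(x)^\dagger U(x+\theta/T)\ket{\psi_m}.
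\]
We make three replacements in the inner integral.
\begin{enumerate}
\item Replace $\phi_g(x+\theta/T)$ by $\phi_g(x)$. The error is at most $\mathrm{Lip}(g)|\theta|/T+\|(e^{i\theta P/T}-1)\phi\|$, which tends to zero because the beams are collimated.
\item Write $U(x)=U_{\rm out}(x)e^{-iT'K}U_{\rm in}(x)$, and replace $U(x+\theta/T)$ by $U_{\rm out}(x)e^{-iF}U_{\rm in}(x)$. By Duhamel's formula the error is at most $2|\theta|(T-T')/T$.
\item Replace $F$ by $F_d$, using \eqref{eq:avg}. This is allowed because $\phi_g$ vanishes for $|x|\le E_1$.
\end{enumerate}
The total error is at most $2$, and it tends to zero for each fixed $\theta$. As $\hat\chi$ is integrable, its contribution vanishes in the limit. In what remains we integrate over $\theta$ first, and obtain zero by \eqref{eq:PW}. \hfill$\Box$

\end{document}
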